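\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\D}{{\bf D}}

\begin{document}

\title{Designs with $\lambda=1$ and a prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k\ge3$ there is a constant $C(k)$ such that every finite group $G$ is the full automorphism group of a $2$--$(v,k,1)$-design whenever $v\ge C(k)|G|$ satisfies the divisibility conditions. This proves a conjecture of Babai, with a bound of the best possible order in $|G|$. The analogue for $t$--$(v,t+1,1)$-designs is false for every $t\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Frucht \cite{Fr} showed that every finite group is the automorphism group of a graph, and Mendelsohn \cite{Me} did the same for Steiner triple systems. Babai \cite[Conjecture~2.8]{Ba1} conjectured that this holds for $2$--$(v,k,1)$-designs for every $k\ge3$, and announced it when $k$ or $k-1$ is a prime power. Kantor \cite{Ka1} proved that case, for a sparse infinite set of $v$, and asked in his final remark for all large $v$. Doyen and Kantor \cite{DK} obtained all large $v$ when $k=3$, with a threshold exponential in $|G|$. For general $k$, the known results only place $G$ \emph{inside} the automorphism group, and only for some $G$: see \cite[Theorem~12.1]{LW}, and \cite{Ka2}, which covers all groups of odd order and some of even order. Chee \cite{Ch} has recently constructed nearly complete packings invariant under a given semiregular group.

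Call $v$ \emph{admissible} if $k-1$ divides $v-1$ and $k(k-1)$ divides $v(v-1)$. We prove the following.

\begin{theorem}\label{main}
For every integer $k\ge3$ there is a constant $C(k)$ such that, if $G$ is a finite group and $v\ge C(k)|G|$ is admissible, then there is a $2$--$(v,k,1)$-design $\D$ with $\Aut\D\cong G$.
\end{theorem}

The linear dependence on $|G|$ cannot be improved, and the constant has to depend on $k$ (Remark~\ref{sharp}). The theorem also does not extend to Steiner systems of arbitrary strength:

\begin{theorem}\label{higher}
Let $t\ge4$ and let $G$ be cyclic of order $(t!)^t$.
\begin{itemize}
\item[\rm(i)] Infinitely many $v$ satisfy the divisibility conditions for a $t$--$(v,t+1,1)$-design although no such design has $G$ as a group of automorphisms.
\item[\rm(ii)] If $t\ge6$ is not a prime then no $t$--$(v,t+1,1)$-design, for any $v$, has $G$ as a group of automorphisms.
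\end{itemize}
\end{theorem}

Unlike those in \cite{Ka1}, our designs are not built from a projective or affine space. We first cover pairs invariantly with an index that is bounded independently of the group, by rounding a fractional cover and correcting the error locally. The correction uses the linear algebra behind integral designs \cite{GJ,Wi1}, which is also a tool in \cite{Ke}. We then reduce the index to $1$ by replacing each point with boundedly many points. This is a variant of a construction of Wilson \cite{Wi2} (see also \cite{Bl}). Unwanted automorphisms are removed by a counting argument in the spirit of \cite{Ba2}, applied to sets of only $O(\log^2v)$ points.

Section~\ref{construction} constructs the design and Section~\ref{group} determines its automorphism group. One ingredient is postponed to Section~\ref{inflation}. Theorem~\ref{higher} is proved in Section~\ref{strength}.

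\medskip\noindent
\emph{Notation}: The integer $k\ge3$ is fixed, and all constants depend only on $k$. Except in Section~\ref{strength}, \emph{design} means $2$--$(v,k,1)$-design. The image of $x$ under a permutation $g$ is $x^g$. Given $k$ disjoint sets of equal size, called parts, a \emph{transversal} is a $k$-set meeting each part once. A \emph{transversal design} is a set of transversals such that any two points in different parts lie in exactly one of them. The sets $\{x\}\times U$ are the \emph{fibres} of a product $B\times U$, and they are the parts of any transversal design on $B\times U$.

We use two published theorems.

\smallskip\noindent
\emph{Wilson's Theorem} \cite{Wi2}. Let $K$ be a set of integers $\ge2$. For all sufficiently large $y$ such that $\gcd\{j-1\mid j\in K\}$ divides $y-1$ and $\gcd\{j(j-1)\mid j\in K\}$ divides $y(y-1)$, there is a linear space on $y$ points whose line sizes are in $K$. In particular, we can fix $v_0>k$ such that designs exist for all admissible $v\ge v_0$.

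\smallskip\noindent
\emph{The Beck--Fiala Theorem} \cite{BF}. Let $Z$ be a $0,1$-matrix with at most $s$ ones in each column, and let $x$ be a real vector. Each entry of $x$ can be rounded up or down to an integer so that every entry of $Zx$ changes by at most $s$.

\section{The construction}\label{construction}

If $\Gamma$ is a graph and $U$ is a set, let $\Gamma[U]$ be the graph on the pairs $(x,z)$, with $x$ a vertex of $\Gamma$ and $z\in U$, in which $(x,z)$ and $(x',z')$ are adjacent when $x$ and $x'$ are. Automorphisms of $\Gamma$ act on $\Gamma[U]$ through the first coordinate. The next result is proved in Section~\ref{inflation}. Its point is that $U$ depends on neither the graph nor the group.

\begin{prop}\label{decomposition}
There are a constant $0<\epsilon<1/k^2$, a product $R$ of finite fields of orders at least $k+3$, and a finite free $R$-module $U$ whose order $u\ge v_0$ is a multiple of $k(k-1)$, with the following property. Let $H$ be a group of automorphisms of a graph $\Gamma$ on $N$ vertices such that
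\begin{itemize}
\item[\rm(a)] no nontrivial element of $H$ maps an edge to itself,
\item[\rm(b)] every vertex has at least $(1-\epsilon)N$ neighbors, and
\item[\rm(c)] $|H|\le\epsilon N$, and at most $\epsilon N$ vertices have nontrivial stabilizers.
\end{itemize}
Then there is an $H$-invariant set of $k$-cliques of $\Gamma[U]$ covering each edge exactly once.
\end{prop}

Fix these $\epsilon$, $R$, $U$ and $u$, and put $r=\lfloor k/2\rfloor$. We need two further ingredients of bounded size. Part (i) below is standard; much more is proved in \cite{DLL}.

\begin{lemma}\label{ingredients}
{\rm(i)} There is an integer $b\ge1$ such that, for each admissible $a$ with $u\le a<2u$, some design on $bu+a$ points has a subdesign on $a$ points.

{\rm(ii)} If $\tau$ is an involution on a $k$-set $B$ with at most one fixed point, then there is a $\tau$-invariant transversal design on $B\times U$.
\end{lemma}

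\begin{proof}
(i) Let $b$ be a large multiple of all the numbers $a(a-1)$. By Wilson's Theorem there is a linear space on $y=bu+a$ points with line sizes in $\{a,\,a(a-1)+1\}$. Some line has size $a$, since $a(a-1)$ does not divide $y-1$. Both sizes are admissible and at least $v_0$, so we can place a design on each line.

(ii) Choose units $\theta_1,\dots,\theta_r$ of $R$ such that $1,\theta_1^{\pm1},\dots,\theta_r^{\pm1}$ have distinct images in each of the fields. To the two points of the $i$th $2$-cycle of $\tau$ attach the linear forms $y+\theta_iz$ and $\theta_iy+z$. To the fixed point, if there is one, attach $y+z$. Write $\ell_x$ for the form attached to $x$. Any two of these forms define a bijection $U^2\to U^2$, so the sets $\{(x,\ell_x(y,z))\mid x\in B\}$, for $y,z\in U$, form a transversal design. The action of $\tau$ on these sets interchanges $y$ and $z$.
\end{proof}

Let $\kappa=\lceil k/\epsilon\rceil$, and fix a multiple $m$ of $br\kappa$ with $m\ge6\kappa/\epsilon$. Note that $m>2k^3$. The construction starts from a group $H$ of order $h$, a subgroup $G$, and integers $f$ and $a$ such that
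\begin{equation}\label{data}
2\kappa h\le f\le3\kappa h,\qquad u\le a<2u,\qquad a\text{ is admissible}.
\end{equation}
\emph{We assume throughout that $h$ exceeds a suitable constant.}

Let $Y_i=H\times\{i\}$ for $1\le i\le m$, and $Y=\bigcup_i Y_i$. Let $F$ be a set of $f$ further points, and $X=Y\cup F$. The group $H$ acts on $Y$ by $(x,i)^g=(xg,i)$ and acts trivially on $F$. We single out some subsets of $X$, called cells and tiles.

\smallskip
\emph{Cells.} Partition $\{1,\dots,m\}$ into sets $I$ of size $b$. The \emph{cells} are the sets $\{x\}\times I$, $x\in H$. They partition $Y$ and have trivial stabilizers.

\smallskip
\emph{Frames and their tiles.} Let $w$ be the power of $2$ with $(\log_2h)^2\le w<2(\log_2h)^2$. Choose a $w$-subset $S_1$ of $H$ that contains $1$ and generates $H$. Then choose $w$-subsets $S_2,\dots,S_k$ so that the $S_i$ are pairwise disjoint and, whenever $i\ne j$, the $w^2$ elements $xy^{-1}$ with $x\in S_i$, $y\in S_j$ are distinct. This can be done one element at a time: a new element of $S_i$ need only avoid the elements already chosen and the current sets $S_iS_j^{-1}S_j$, $j<i$, and $kw+kw^3<h$.

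For each $j\ge0$ with $(j+1)(k-1)+1\le m$, put
$$(i_1,\dots,i_k)=\big(1,\ j(k-1)+2,\ \dots,\ (j+1)(k-1)+1\big),$$
and form the set with parts $S_1\times\{i_1\},\dots,S_k\times\{i_k\}$. Place a transversal design on it; one exists since $w\ge k$ is a prime power. These sets and their images under $H$ are the \emph{frames}. The transversals in these designs, and their images under $H$, are the \emph{frame tiles}.

For $i\ne j$, the $H$-orbit of a pair $\{(x,i),(y,j)\}$ is regular and is determined by $i$, $j$ and $xy^{-1}$. Consequently frames and frame tiles have trivial stabilizers, and the $w^2$ tiles of a frame lie in distinct $H$-orbits. Moreover, no pair lies in two frame tiles, or in a frame tile and a cell. Each point of $Y$ is in at most $b-1+mw^2<h$ pairs that lie in cells or frame tiles. Also
\begin{equation}\label{connected}
\begin{array}{l}
\text{\em the frames cover all but at most $k-2$ of the sets $Y_i$, and}\\
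\text{\em any two frames are linked by a chain of intersecting frames.}
\end{array}
\end{equation}
For, if $W$ and $W'$ are two of the initial frames, $g\in H$ and $x\in S_1$, then $(xg,1)\in W^g\cap W'^{\,xg}$; and $S_1$ contains $1$ and generates $H$.

\smallskip
\emph{Short tiles.} A \emph{$\tau$-pair} is an orbit on $Y$ of an involution $\tau\in H$. Such pairs would violate Proposition~\ref{decomposition}(a), so they have to be covered separately.

\begin{lemma}\label{short}
There is an $H$-invariant set of $k$-subsets of $X$, the \emph{short tiles}, such that
\begin{itemize}
\item[\rm(1)] each consists of $r$ $\tau$-pairs lying in distinct sets $Y_i$, for some involution $\tau$, together with a point of $F$ if $k$ is odd,
\item[\rm(2)] for every involution $\tau$, each $\tau$-pair lies in a short tile,
\item[\rm(3)] no pair lies in two short tiles, or in a short tile and a cell or frame tile, and
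\item[\rm(4)] each point of $F$ shares a short tile with at most $\epsilon mh/2$ points of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $Y$ into $r$ \emph{layers}, each a union of $m/r$ of the sets $Y_i$. Each layer contains $mh/2r$ $\tau$-pairs for each $\tau$. A union $P$ of $\tau$-pairs from distinct layers will be said to have \emph{type} $\tau$. It meets each $Y_i$ in at most one $\tau$-pair, so its stabilizer is $\langle\tau\rangle$ and its distinct images under $H$ are disjoint.

For $l=1,\dots,r$ we construct an $H$-invariant family $\mathcal P_l$ satisfying (3). Each member will consist of one $\tau$-pair from each of the first $l$ layers, for some $\tau$, and every $\tau$-pair in those layers will be in a member. For $\mathcal P_1$ take all $\tau$-pairs in the first layer, for all $\tau$.

Given $\mathcal P_{l-1}$, enlarge as many of its members as possible by a pair of the same type from layer $l$, subject to $H$-invariance and (3). Call a pair \emph{used} if it lies in a cell, a frame tile or a member of the resulting family. Call two disjoint sets \emph{compatible} if no used pair joins them. A point of $Y$ lies in at most one member of each type, and hence in fewer than $h+(k-1)h=kh$ used pairs.

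Suppose that some $P\in\mathcal P_{l-1}$, of type $\tau$, has not been enlarged. Since the layers have equal size, some $\tau$-pair $p$ in layer $l$ is unused. By maximality, each $\tau$-pair $p'$ in layer $l$ that is compatible with $P$ has been added to some $P'\in\mathcal P_{l-1}$. At most $(k-2)kh$ of the $\tau$-pairs in layer $l$ are incompatible with $P$. At most $2kh$ of them have been added to a set $P'$ incompatible with $p$, and $h/2$ of them lie in the same $Y_i$ as $p$. Since $k^2h+h/2<mh/2r$, some $p'$ is of none of these three kinds.

Discard the orbit of $P'\cup p'$ and use the orbits of $P\cup p'$ and $P'\cup p$ instead. All new pairs were unused. Those arising from the two new orbits are different, since $p$ and $p'$ lie in different sets $Y_i$. Thus (3) still holds, contrary to maximality. Hence all members have been enlarged, and we have $\mathcal P_l$.

If $k$ is even then $\mathcal P_r$ is the required set. Let $k$ be odd. Each $Y_i$ is met by fewer than $h$ of the $H$-orbits on $\mathcal P_r$, so there are fewer than $mh$ such orbits. Assign to each orbit in turn a point of $F$, so that orbits meeting the same $Y_i$ receive different points and no point is assigned more than $m/\kappa$ times. This is possible because at each step fewer than $rh+\kappa h\le f$ points are excluded. Adjoin the assigned point to every member of the orbit. Then (1)--(3) hold, and so does (4) since $(m/\kappa)rh\le\epsilon mh/2$.
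\end{proof}

Let $\Gamma$ be the graph on $X$ whose edges are the pairs contained neither in $F$, nor in a cell, nor in a tile of either kind. It satisfies the hypotheses of Proposition~\ref{decomposition}, with $N=mh+f$. Indeed, every edge meets $Y$, on which $H$ is semiregular, and no edge is a $\tau$-pair; this gives (a). A point of $Y$ is nonadjacent to at most $kh\le\epsilon mh$ vertices (counting itself), and a point of $F$ to at most $f+\epsilon mh/2\le\epsilon mh$; this gives (b). Finally, $h\le f\le\epsilon mh$ gives (c).

Let $A$ be a set of $a$ new points, fixed by $H$. The point set of our design $\D$ is
$$V=(X\times U)\cup A,\qquad\text{of size }\ v=u(mh+f)+a.$$
Its blocks are obtained as follows.
\begin{itemize}
\item[(I)] Take the $k$-cliques of $\Gamma[U]$ provided by Proposition~\ref{decomposition}.
\item[(II)] Take the blocks of any design on $(F\times U)\cup A$. One exists since $fu+a\ge v_0$ is admissible.
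\item[(III)] For one cell $S$ in each $H$-orbit, take a design on $(S\times U)\cup A$ having a subdesign on $A$ (Lemma~\ref{ingredients}(i)). Delete the blocks inside $A$ and apply $H$.
\item[(IV)] For one short tile $B$ in each $H$-orbit, take a transversal design on $B\times U$ invariant under the stabilizer $\langle\tau\rangle$ of $B$ (Lemma~\ref{ingredients}(ii)), and apply $H$.
\item[(V)] For one frame tile $B$ in each \emph{$G$-orbit}, take any transversal design $T_B$ on $B\times U$. Put $T_{B^g}=(T_B)^g$ for $g\in G$, and use the blocks of all of these.
\end{itemize}
A pair inside $(F\times U)\cup A$ is covered in (II). Any other pair inside a set $(S\times U)\cup A$ is covered in (III). Each remaining pair lies over an edge of $\Gamma$ or over two points of a unique tile. Thus every pair is in exactly one block: \emph{$\D$ is a design, and $G\le\Aut\D$ for all choices in} (V).

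\section{The automorphism group}\label{group}

We keep (I)--(IV) fixed and make use of the freedom in (V).

\begin{lemma}\label{moved}
{\rm(i)} A nontrivial automorphism of a design on $v$ points fixes fewer than $v/2+k$ points.

{\rm(ii)} A nontrivial automorphism of a transversal design on $B\times U$ moves at least $u$ points.

{\rm(iii)} Let $B$ be a frame tile. If an automorphism of $\D$ fixes two fibres of $B\times U$ pointwise, then it fixes $B\times U$ pointwise.
\end{lemma}

\begin{proof}
Let $\pi$ move $p$. A block on $p$ containing two fixed points is fixed, and so contains $p^\pi$. Hence there is at most one such block. Since $k\ge3$, counting along the blocks on $p$ gives (i) and (ii). In (iii) every block of $T_B$ is fixed, and each point of $B\times U$ is the intersection of two of these blocks.
\end{proof}

Let $W$ be a frame and $\phi\colon W\times U\to V$ an injection. Call a tile $B$ of $W$ \emph{tame} if $\phi$ agrees on $B\times U$ with an element of $G$, and \emph{wild} otherwise. Let $E_B$ be the assertion that $\phi$ maps every block of $T_B$ onto a block of $\D$.

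\begin{lemma}\label{wild}
Let $B$ be wild. However the designs in {\rm(V)} are chosen for the tiles outside the $G$-orbit of $B$, there is a choice of $T_B$ for which $E_B$ fails.
\end{lemma}

\begin{proof}
Suppose that $E_B$ holds for every choice of $T_B$. Every transversal of $B\times U$ is a block for some choice. Let $p,q$ lie in different fibres of $B\times U$. Then $p^\phi,q^\phi$ lie in different fibres of $B^g\times U$ for some $g\in G$. For otherwise the block containing them would not depend on $T_B$, and yet it would equal $\beta^\phi$ for each of the $u^{k-2}>1$ transversals $\beta$ containing $p$ and $q$. This $g$ is unique, and $\beta^\phi\subseteq B^g\times U$ for all such $\beta$.

Two transversals that differ in one point have two points in common, so they lead to the same $g$. Hence a single $g$ serves for all transversals. Then $\sigma=\phi g^{-1}$ restricts to a permutation of $B\times U$ that preserves \emph{every} transversal design on $B\times U$.

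We finish with a commutator trick from \cite[Sec.~3]{Ka1}. Let $T$ be one of these designs, and let $\rho$ transpose two points of a fibre. Since $\sigma$ preserves both $T$ and $T^\rho$, the permutation $\sigma^{-1}\rho\sigma\rho$ preserves $T$. It moves at most $4<u$ points, so it is trivial by Lemma~\ref{moved}(ii). Thus $\sigma$ commutes with every such $\rho$, and so fixes every $2$-subset of every fibre. Then $\sigma=1$ and $B$ is tame, a contradiction.
\end{proof}

\begin{prop}\label{local}
The choices in {\rm(V)} can be made so that, for every frame $W$, each automorphism of $\D$ agrees on $W\times U$ with an element of $G$.
\end{prop}

\begin{proof}
Let $\nu$ be the number of transversal designs on a set $B\times U$; this is a constant. Make the choices in (V) uniformly and independently at random, one for each $G$-orbit of frame tiles.

Fix $W$ and $\phi$ for which at least $w^2/2$ tiles are wild. Whether a $k$-set is a block of $\D$ is decided by the block through one of its pairs. Hence $E_B$ depends only on $T_B$ and on the choices for at most $d=(ku)^2$ other orbits, namely those responsible for covering some pair in $(B\times U)^\phi$. This set of orbits is determined by $\phi$ and $B$.

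The tiles of $W$ lie in distinct orbits, and a digraph with all outdegrees at most $d$ can be properly colored with $2d+1$ colors. So there is a set $\Lambda$ of at least $w^2/(4d+2)$ wild tiles such that $E_B$ does not depend on $T_{B'}$ for distinct $B,B'\in\Lambda$. Condition on the choices for all orbits not meeting $\Lambda$. The events $E_B$, $B\in\Lambda$, are then independent, and each has probability at most $1-1/\nu$ by Lemma~\ref{wild}.

There are at most $v$ frames, and at most $v^{kwu}$ injections for each. Thus the probability that $\phi$ extends to an automorphism of $\D$, for some $W$ and $\phi$ having at least $w^2/2$ wild tiles, is at most
$$v^{kwu+1}(1-1/\nu)^{w^2/(4d+2)}.$$
Since $\log v=O(\log h)=O(\sqrt w\,)$, this is less than $1$ for large $h$. Make the choices so that no such $\phi$ extends.

Now let $\pi\in\Aut\D$ and let $W$ be a frame. More than half of the tiles of $W$ are tame for the restriction of $\pi$. So some point $y$ in the first part of $W$ is on more than $w/2$ tame tiles. Since $G$ is semiregular on $Y$, these tiles all give the same $g\in G$.

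Call a point of $W$ \emph{settled} if $\pi g^{-1}$ fixes its fibre pointwise. By Lemma~\ref{moved}(iii), if two points of a tile are settled then all are. More than half of the second part of $W$ is settled, and so is more than half of the third. Therefore each point of the first part is on a tile whose second and third points are settled, and the whole first part is settled. The tiles on one settled point of the second part now show that the whole third part is settled. Hence all of $W$ is.
\end{proof}

\noindent\emph{Proof of} Theorem~\ref{main}.
We first show that $\Aut\D=G$ when $\D$ is as in Proposition~\ref{local}. Let $\pi\in\Aut\D$. The elements of $G$ attached to $\pi$ by two intersecting frames are equal, by semiregularity. By \eqref{connected} there is therefore a single $g\in G$ such that $\pi g^{-1}$ fixes at least $(m-k)hu\ge(1-\epsilon)mhu$ points. On the other hand,
$$v\le u(mh+3\kappa h+2)\le(1+\epsilon)mhu.$$
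As $\epsilon<1/9$, more than $3v/4$ points are fixed, and $\pi=g$ by Lemma~\ref{moved}(i).

It remains to obtain all of the stated $v$. Let $G$ have order $n$, and let $v\ge C(k)n$ be admissible. Choose $a\equiv v\pmod u$ with $u\le a<2u$. Then $a$ is admissible, since $k(k-1)$ divides $u$. Put $N=(v-a)/u$, let $h$ be the largest multiple of $n$ with $(m+2\kappa)h\le N$, and put $f=N-mh$. If $C(k)$ is large enough then $h\ge mn$, and $h$ is as large as was required above. Moreover,
$$2\kappa h\le f<2\kappa h+(m+2\kappa)n\le3\kappa h,$$
so \eqref{data} holds. Let $H$ be the direct product of $G$ and a cyclic group of order $h/n$. The resulting design has $u(mh+f)+a=v$ points and automorphism group $G$. \qed

\section{Decomposing $\Gamma[U]$}\label{inflation}

We now prove Proposition~\ref{decomposition}, beginning with the choice of constants. Let $s=\binom{k+2}2$, and let $M$ be the $s\times s$ inclusion matrix of the $2$-subsets (rows) and $k$-subsets (columns) of a $(k+2)$-set. Replacing $k$-subsets by their complements turns $M$ into the adjacency matrix of a Kneser graph, with eigenvalues $\binom k2$, $1-k$ and $1$. So $M$ is invertible. It has constant row sums, so $M^{-1}$ sends the all-one vector to a vector with positive entries.

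Choose an integer $L\ge v_0$ so large that, with $\eta=1/L$, the vector $M^{-1}z$ has positive entries whenever all entries of $z$ lie between $1/(1+\eta)$ and $1/(1-2\eta)$. Put
$$\epsilon=\frac{\eta}{k(2k+3)},\qquad d_0=sL,\qquad \lambda=\big(|\det M|\,(2d_0)!\big)^k,\qquad c=\lambda\binom k2 .$$
Write $\lambda$ as a product of powers $q$ of distinct primes. Each $q$ is at least $2^k\ge k+3$. Let $R=\prod_q{\bf F}_q$, so that $|R|=\lambda$. Let $U=R^{c+1}$, with coordinates numbered $0,\dots,c$. Then $|U|\ge v_0$, and $k(k-1)$ divides $|U|$.

Let $\Gamma$ and $H$ satisfy (a)--(c). Call a clique of $\Gamma$ \emph{good} if its edges lie in distinct $H$-orbits.

\begin{lemma}\label{index}
There is a list of good $k$-cliques, with repetitions allowed, such that each $H$-orbit of edges is represented in exactly $\lambda$ terms of the list.
\end{lemma}

\begin{proof}
Extend an edge to a $(k+2)$-clique one vertex at a time. At each step use a vertex $z$ that is adjacent to the earlier vertices, lies in none of their orbits, and has trivial stabilizer. By (b) and (c), at most $(2k+3)\epsilon N$ vertices are excluded at each step. The clique remains good. For, no old edge meets the orbit of $z$, and an element mapping one new edge to another must fix $z$. Hence the number of good $(k+2)$-cliques containing a given edge is between $(1-\eta)N^k/k!$ and $N^k/k!$.

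Let $Z$ be the $0,1$-matrix whose rows are the orbits of edges and whose columns are the orbits of good $(k+2)$-cliques, with a $1$ when the former is represented in the latter. Each column has $s$ ones. By (a), if the orbit of an edge $e$ is represented in an orbit of good cliques, then exactly one clique of that orbit contains $e$. So the row sums of $Z$ are the numbers just estimated.

Apply the Beck--Fiala Theorem to the vector all of whose entries are $d_0k!/N^k$. Since $s=\eta d_0$, this produces a list of good $(k+2)$-cliques in which each orbit $O$ of edges is represented $d(O)$ times, where
$$(1-2\eta)d_0\le d(O)\le(1+\eta)d_0 .$$

For each term $Q$ of this list, let $z_Q$ be the vector indexed by the edges $e$ of $Q$ whose entries are $\lambda/d(e^H)$. These entries are multiples of $\det M$, so $M^{-1}z_Q$ has integer entries. They are positive, by the choice of $L$ applied to $(d_0/\lambda)z_Q$. Replace $Q$ by its $k$-subsets, using the entries of $M^{-1}z_Q$ as multiplicities. Each orbit $O$ is now represented $d(O)\cdot\lambda/d(O)=\lambda$ times.
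\end{proof}

\noindent\emph{Proof of} Proposition~\ref{decomposition}.
Use the list in the lemma, regarding repeated terms as different. By (a), the edges of $\Gamma$ can be oriented in an $H$-invariant manner. Each orbit $O$ of edges shares a term of the list with fewer than $c$ other orbits. So we can assign colors $\gamma(O)\in\{1,\dots,c\}$ in such a way that the edges of each term have distinct colors. For each $O$, label the $\lambda$ terms $B$ in which $O$ is represented bijectively by elements $\rho(O,B)\in R$.

For a term $B=\{x_1,\dots,x_k\}$ define a graph $\Gamma_B$ on $B\times U$ as follows. If the arc $x_j\to x_i$ lies in $O$, then join $(x_j,p)$ and $(x_i,p')$ when
$$(p'-p)_{\gamma(O)}=\rho(O,B).$$
\emph{The graphs $(\Gamma_B)^g$, for all terms $B$ and all $g\in H$, partition the edges of $\Gamma[U]$.} For, an edge of $\Gamma[U]$ determines $O$ and the label, hence $B$, and then $g$ by (a). It therefore suffices to partition the edges of each $\Gamma_B$ into $k$-cliques, and then to apply $H$.

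Choose $\alpha_1,\dots,\alpha_k\in R$ whose differences are units. For $y=(y_1,\dots,y_c)\in R^c$ define $e_i(y)\in U$ by $e_i(y)_0=\alpha_i(y_1+\dots+y_c)$ and, for $1\le\gamma\le c$,
$$e_i(y)_\gamma=\begin{cases}
\alpha_jy_\gamma+\rho(O,B)&\text{if $B$ has an arc $x_j\to x_i$ in an orbit $O$ of color $\gamma$,}\\
\alpha_iy_\gamma&\text{otherwise.}
\end{cases}$$
Consider an arc $x_j\to x_i$ of $B$, lying in the orbit $O$ of color $\gamma$, and let $\delta=e_i(y)-e_j(y)$. Then $\delta_\gamma=\rho(O,B)$. If $\gamma'\ne0,\gamma$, then at most one arc of $B$ has color $\gamma'$, and it does not join $x_i$ and $x_j$. Hence $\delta_{\gamma'}$ is a unit times $y_{\gamma'}$ plus a constant. Finally, $\delta_0$ is a unit times $y_1+\dots+y_c$.

It follows that $y\mapsto\delta$ is a bijection from $R^c$ onto $\{\delta\in U\mid\delta_\gamma=\rho(O,B)\}$. Thus the sets
$$\{(x_i,\,z+e_i(y))\mid1\le i\le k\},\qquad z\in U,\ y\in R^c,$$
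are cliques of $\Gamma_B$ covering each of its edges exactly once. \qed

\section{Steiner systems of larger strength}\label{strength}

\noindent\emph{Proof of} Theorem~\ref{higher}.
Suppose that $G$ is a group of automorphisms of a $t$--$(v,t+1,1)$-design. For a prime $p<t$ let $G_p$ be the Sylow $p$-subgroup of $G$, and let $\pi_p\in G_p$ have order $p$. Let $\Phi_p$ be the set of fixed points of $\pi_p$, and $f_p=|\Phi_p|$. Since $G_p$ is cyclic, the points outside $\Phi_p$ are precisely those in regular $G_p$-orbits. In particular, $\pi_p$ moves at least $|G_p|\ge p^t>t$ points.

Let $0\le s\le\min(t,f_p)$ with $s\equiv t\pmod p$. Fix a set of $t-s$ points that is a union of nontrivial cycles of $\pi_p$. This set and any $s$ points of $\Phi_p$ lie in a unique block. That block is fixed by $\pi_p$, so its remaining point is in $\Phi_p$. Thus $\Phi_p$ carries an $s$--$(f_p,s+1,1)$-design. Its derived designs include a perfect matching on $f_p-s+1$ points if $s\ge1$, and a Steiner triple system on $f_p-s+2$ points if $s\ge2$. Hence
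\begin{equation}\label{congruences}
f_p>s;\qquad f_p-s\text{ is odd if }s\ge1;\qquad 3\nmid f_p-s\text{ if }s\ge2 .
\end{equation}
If $p$ is odd, it follows that $f_p<t$: otherwise we could use both $s=t$ and $s=t-p$. If $t\ge6$ then also $f_2<t$: otherwise we could use $s=t$, $t-2$ and $t-4$.

(i) We have $v\equiv f_3\pmod{3^t}$ with $0\le f_3<t$. This excludes every $v\equiv t+1\pmod{3^t(t+1)!}$. All of these $v$ satisfy the divisibility conditions, which depend only on $v$ modulo $(t+1)!$ and hold for $v=t+1$.

(ii) For primes $p,q<t$, the group $G_q$ acts on $\Phi_p$. It has no regular orbit there since $f_p<t$, so $\Phi_p\subseteq\Phi_q$. Thus $f=f_p$ does not depend on $p$. Each of $t$, $t-1$ and $t-2$ has a prime factor less than $t$. Using \eqref{congruences} with $s=0,1,2$ in turn, we find that $f\ge1$, that $f$ is even, and that $f$ is odd. This is a contradiction. \qed

\section{Concluding remarks}

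\begin{rema}\label{sharp}
\emph{Any constant in Theorem~\ref{main} satisfies $C(k)\ge k-1$.} For, let a design have an automorphism of prime order $p>k$ with $f\ge1$ fixed points. A block containing two fixed points is fixed pointwise, so $k-1$ divides $f-1$. Then both $k-1$ and $p$ divide $v-f$, and $v>(k-1)p$. Hence the group of order $p$ does not occur for any $v\le(k-1)p$ that is prime to $p$, and there are admissible such $v$ within $2k(k-1)$ of $(k-1)p$.

In particular, the threshold requested in \cite{Ka1} has to depend on the block size. Our own constant is enormous, and we have not determined the least possible one.
\end{rema}

\begin{rema}
Apply Lemma~\ref{index} to the complete multipartite graph with parts $H\times\{i\}$, $1\le i\le m$. For every ordering of every term of the list, record the $H$-coordinates as a column. This gives a difference matrix over $H$ with $k$ rows and index $\lambda m(m-1)(k-2)!$. Thus \emph{every finite group has a difference matrix with $k$ rows whose index depends only on $k$.}
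\end{rema}

\begin{rema}
Theorems~\ref{main} and~\ref{higher} leave strength $3$ open. We do not know whether, for each $k\ge4$, every finite group is the automorphism group of a $3$--$(v,k,1)$-design for all large $v$ satisfying the divisibility conditions. When $k=4$, infinitely many $v$ occur \cite{Me,Ka1}.
\end{rema}

\end{document}
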